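# The critical points of the Robin function and the topology of the domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. We classify, up to changes of variables, the Robin functions with finitely many critical points of all the domains isotopic to $D$. Apart from a Łojasiewicz inequality, the only constraint is that the Hessian has a positive eigenvalue at each critical point. In particular, the possible numbers of non-degenerate critical points are exactly those of the handle decompositions of $\overline D$ without $N$-handles. In $\mathbb R^3$ we compute the least number of critical points, degenerate or not, from the Heegaard genus. The proof rests on estimates for the Robin function whose constants do not depend on the domain. An application to the nearly critical Lane–Emden problem is given.

## 1. Introduction and main results

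Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. We split the Dirichlet Green function of $-\Delta$ as
$$G_\Omega(x,q)=S(x,q)-H_\Omega(x,q),\qquad S(x,q)=\frac{C_N}{|x-q|^{N-2}},\qquad C_N=\frac1{N(N-2)\omega_N},$$
where $\omega_N$ is the volume of the unit ball. The *Robin function* is
$$\mathcal R_\Omega(x)=H_\Omega(x,x).$$
It is positive and real analytic, and it tends to $+\infty$ at $\partial\Omega$. Its critical points locate the concentration in many elliptic problems, and their number often equals the number of concentrating solutions (see [1, 2, 10, 18]).

In a convex domain there is exactly one critical point. This was proved by Caffarelli and Friedman [4] in the plane and by Cardaliaguet and Tahraoui [5] for $N\ge3$. For the recent proof of its non-degeneracy by Li, Liu and Ma, and for extensions, see [14]. Micheletti and Pistoia [16] showed that $\mathcal R_\Omega$ is a Morse function for a generic domain. Gladiali, Grossi, Luo and Yan [8] counted the critical points created by the removal of a small ball; see [9] for the Kirchhoff–Routh function. In [8] they also raised the general question of how the topology of the domain affects the number of critical points.

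Morse theory gives lower bounds for this number. The problem is to decide whether there are further constraints. To show that a given configuration occurs, one has to exclude every other critical point of a function which is neither explicit nor local. In this paper we answer the question for $N\ge3$.

Fix a smooth bounded domain $D$. We say that $\Omega$ is *isotopic* to $D$ if a compactly supported smooth isotopy of $\mathbb R^N$ carries $D$ onto $\Omega$. Let $\mathcal F(D)$ be the class of functions $f\in C^\infty(\overline D)$ with
$$f<0\ \text{ in }D,\qquad f=0\ \text{ and }\ \nabla f\ne0\ \text{ on }\partial D,$$
such that at every critical point $p$:

- $(F_1)$ the Hessian of $f$ has at least one positive eigenvalue;
- $(F_2)$ $|\nabla f(x)|\ge c|x-p|^m$ near $p$, for some $c>0$ and $m\in\mathbb N$.

Condition $(F_2)$ holds at non-degenerate critical points. By the Łojasiewicz inequality it also holds at every isolated critical point of an analytic function. As usual, $p$ has *finite multiplicity* if the partial derivatives of $f$ generate an ideal of smooth germs at $p$ which contains all the monomials in $x-p$ of some degree. This includes the non-degenerate case.

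**Theorem 1.1.** *Let $D\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain.*

*(i) For every $f\in\mathcal F(D)$ there are a smooth domain $\Omega$ isotopic to $D$, a homeomorphism $\Phi:D\to\Omega$ and an increasing diffeomorphism $\varphi:(-\infty,0)\to(0,\infty)$ such that*
$$\mathcal R_\Omega\circ\Phi=\varphi\circ f\quad\text{in }D.\tag{1.1}$$
*The map $\Phi$ sends the critical set of $f$ onto that of $\mathcal R_\Omega$ and is a diffeomorphism between their complements. If all the critical points of $f$ have finite multiplicity, $\Phi$ is a diffeomorphism of $D$ onto $\Omega$.*

*(ii) Conversely, if $\Omega$ is isotopic to $D$ and $\mathcal R_\Omega$ has finitely many critical points, then (1.1) holds for some $f\in\mathcal F(D)$, some $\varphi$ as above and some diffeomorphism $\Phi$.*

Part (ii) is elementary, and the content of the theorem is part (i). It prescribes the number and the type of the critical points, the order of the critical values and the topology of all the level sets. Let us state what it says about the numbers.

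**Corollary 1.2.** *Let $N\ge3$. The following are equivalent.*

*(a) There is a domain isotopic to $D$ whose Robin function is a Morse function with exactly $n_k$ critical points of index $k$, for $k=0,\dots,N$.*

*(b) $n_N=0$, and $\overline D$ has a handle decomposition with $n_k$ handles of index $k$.*

*If $N\ge6$ and both $D$ and $\partial D$ are simply connected, they are also equivalent to*
$$n_k=b_k+a_k+a_{k-1}\quad\text{for some integers }a_k\ge t_k,\qquad a_{-1}=a_{N-1}=a_N=0.$$
*Here $b_k$ is the rank of $H_k(D;\mathbb Z)$ and $t_k$ is the least number of generators of its torsion subgroup.*

For $N=3$, let $\chi$ be the Euler characteristic of $\overline D$. Let $\gamma$ be the least number of $1$-handles in a decomposition of $\overline D$ with one $0$-handle and no $3$-handles. This is the Heegaard genus, for splittings with the whole boundary on one side.

**Corollary 1.3.** *Let $N=3$, and let $\Omega$ range over the domains isotopic to $D$.*

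*(i) The triples $(n_0,n_1,n_2)$ which occur for Morse Robin functions are exactly those with*
$$n_0\ge1,\qquad n_2\ge\gamma+\chi-1,\qquad n_0-n_1+n_2=\chi.$$
*In particular, the least total number is $2\gamma+\chi$.*

*(ii) Without any non-degeneracy assumption,*
$$\min_\Omega\ \sharp\{\text{critical points of }\mathcal R_\Omega\}=\begin{cases}\chi&\text{if }\gamma=0,\\ \gamma+\chi+1&\text{if }\gamma\ge1.\end{cases}$$

**Remark 1.4.** If $\overline D$ is the exterior of a knot with tunnel number $t$, then $\chi=0$ and $\gamma=t+1$. So the least number of critical points is $t+2$, and it is $2t+2$ if they are required to be non-degenerate. All these domains have the homology of a circle, while $t$ can be arbitrarily large [20].

**Remark 1.5.** Let $g$ be any analytic germ in $\mathbb R^{N-1}$ with an isolated critical point. After adding a constant, extend it to a negative function on a ball, vanishing regularly on the boundary, whose other critical points are non-degenerate. Apply Theorem 1.1 to $g(y)+z^2$ in $\{g(y)+z^2<0\}$. It follows that the singularity $g(y)+z^2$ occurs, in the sense of (1.1), for the Robin function of a domain isotopic to a ball.

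**Remark 1.6.** Here is the outline of the proof. We cross the critical levels of $f$ one at a time. At each level we attach to the set already constructed a thin layer tangent to $X=\nabla f$, of thickness comparable to $\varepsilon e^{-\Lambda f}$. The main estimate is
$$X\cdot\nabla\mathcal R_\Omega(x)\ \ge\ \int_{\partial\Omega}X\cdot\nu\,\Big(\frac{\partial G_\Omega}{\partial\nu}(x,q)\Big)^2d\sigma_q-C_*\mathcal R_\Omega(x),$$
where $C_*$ does not depend on $\Omega$. For large $\Lambda$ the integral dominates away from the critical points of $f$, even at the junctions. Near those points the thickness determines $\mathcal R_\Omega$ up to an error which is small with all its derivatives. A fixed point argument then removes finitely many Taylor coefficients of the error, so that degenerate critical points do not split.

The boundary integral above comes from Hadamard's formula (see [3, 7]) and is also the starting point of [8]. Thin handles are a classical device in curvature problems [13]. The last step of the proof is the path method of singularity theory [12, 15]. Flexibility results for the critical points of the Green function, where the Riemannian metric is varied, are due to Enciso and Peralta-Salas [6].

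**Remark 1.7.** We do not treat infinite critical sets, such as the one of a spherical shell, nor the case $N=2$. In the plane, repeated use of [8] already gives domains with $h$ holes and $h+1$ non-degenerate critical points.

We close with an application to the problem
$$-\Delta u=u^{\frac{N+2}{N-2}-\lambda},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1.2}$$
We call *one-bubble solutions* the families with $\int_\Omega|\nabla u_\lambda|^2\to S_N^{N/2}$ as $\lambda\downarrow0$, where $S_N$ is the Sobolev constant.

**Corollary 1.8.** *Let $N\ge4$, and suppose that $\overline D$ has a decomposition into $n$ handles, none of index $N$. Then there is a domain $\Omega$ isotopic to $D$ in which (1.2) has exactly $n$ one-bubble solutions for small $\lambda$.*

*Proof.* Suppose that $N\ge4$ and $\mathcal R_\Omega$ is a Morse function. Then one-bubble solutions concentrate at critical points of $\mathcal R_\Omega$, and for small $\lambda$ exactly one concentrates at each of them ([1, 10, 18, 19]; see also [8, Section 1]). Now apply Corollary 1.2. ∎

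The plan of the paper is the following. Section 2 contains the estimates valid in every domain, and Section 3 those in a thin layer. In Section 4 we construct the domains. Theorem 1.1 is proved in Section 5, and Corollaries 1.2 and 1.3 in Section 6.

## 2. Uniform estimates on the Robin function

In this section $\Omega$ is a bounded open set with smooth boundary, possibly disconnected. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\nu$ for the outer normal, and
$$P(x,q)=-\partial_{\nu_q}G_\Omega(x,q)\ge0.$$
We extend $H_\Omega(x,\cdot)$ by $S(x,\cdot)$ outside $\Omega$. Green's formula gives
$$\mathcal R_\Omega(x)=\int_{\partial\Omega}S(x,q)P(x,q)\,d\sigma_q=\int_{\mathbb R^N}|\nabla_qH_\Omega(x,q)|^2dq.\tag{2.1}$$
This also holds in the slab $\Sigma=\{|x_N|<1\}$.

**Lemma 2.1.** *(i) For $x\in\Omega$ and $s>0$,*
$$c(N)\,s^{2-2N}|B(x,s)\setminus\Omega|\le\mathcal R_\Omega(x)\le C_Nd(x)^{2-N}.$$

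*(ii) $\Delta\mathcal R_\Omega>0$. The same holds for $\Omega=\Sigma$.*

*(iii) Let $\Omega_n$ be bounded smooth open sets, and let $\Omega$ be a bounded smooth open set or $\Sigma$. Suppose that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and that $|B\cap\Omega_n\setminus\Omega|\to0$ for each ball $B$. Then $\mathcal R_{\Omega_n}\to\mathcal R_\Omega$ in $C^\infty_{loc}(\Omega)$.*

*Proof.* For (i), restrict the last integral in (2.1) to $B(x,s)\setminus\Omega$. The upper bound is the maximum principle.

For (ii), note that $x\mapsto H_\Omega(x,\cdot)$ is a harmonic map into the Hilbert space $D^{1,2}(\mathbb R^N)$, and that $\mathcal R_\Omega$ is its squared norm. Hence
$$\Delta\mathcal R_\Omega=2\sum_i\|\partial_{x_i}H_\Omega(x,\cdot)\|^2\ge2\int_{\mathbb R^N\setminus\Omega}|\nabla_x\nabla_qS|^2dq>0.$$

For (iii), fix $x\in\Omega$. By (i) and (2.1), the functions $H_{\Omega_n}(x,\cdot)$ are bounded in $D^{1,2}(\mathbb R^N)$. Any weak limit is harmonic in $\Omega$ and equals $S(x,\cdot)$ almost everywhere outside $\Omega$. Since $\partial\Omega$ is smooth, the limit is $H_\Omega(x,\cdot)$. The functions $H_{\Omega_n}$ are harmonic and locally uniformly bounded in $\Omega\times\Omega$, so they converge with all their derivatives. ∎

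If $\phi_t$ is the flow of a smooth vector field $Y$, Hadamard's formula [7] reads
$$\frac d{dt}\Big|_{t=0}\mathcal R_{\phi_t(\Omega)}(\phi_t(x))=Y(x)\cdot\nabla\mathcal R_\Omega(x)-\int_{\partial\Omega}Y\cdot\nu\,P(x,q)^2d\sigma_q.\tag{2.2}$$
For the dilations centered at $x$ it gives the identity of [3],
$$\int_{\partial\Omega}(q-x)\cdot\nu\,P(x,q)^2d\sigma_q=(N-2)\mathcal R_\Omega(x).\tag{2.3}$$

The next lemma bounds the left side of (2.2), and its analogues of higher order, with no assumption on the shape of $\Omega$.

**Lemma 2.2.** *Let $\Phi_a$ be diffeomorphisms of $\mathbb R^N$ depending smoothly on a small vector $a$, with $\Phi_0=\mathrm{id}$. Suppose that the maps $\partial_a^\alpha\Phi_a|_{a=0}$, for $1\le|\alpha|\le k$, have Lipschitz constant at most $L$. Then, for $|\alpha|\le k$ and $x\in\Omega$,*
$$\Big|\partial_a^\alpha\big|_{a=0}\,\mathcal R_{\Phi_a(\Omega)}(\Phi_a(x))\Big|\le C(N,k,L)\,\mathcal R_\Omega(x).$$

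*Proof.* Write $S=S(x,\cdot)$ and $\|u\|^2=\int_\Omega S^2|\nabla u|^2$. Let $\mathcal U$ be the completion, for this norm, of the affine space of smooth functions equal to $1$ on $\partial\Omega$ and to $0$ near $x$.

The function $u_0=H_\Omega(x,\cdot)/S$ satisfies $u_0=O(|q-x|^{N-2})$ and $\nabla u_0=O(|q-x|^{N-3})$. A cut-off shows that $u_0\in\mathcal U$. Moreover $\operatorname{div}(S^2\nabla u_0)=0$ in $\Omega\setminus\{x\}$. Hence
$$\min_{\mathcal U}\|u\|^2=\|u_0\|^2=\int_{\partial\Omega}S^2\partial_\nu u_0=\int_{\partial\Omega}SP=\mathcal R_\Omega(x).$$

We apply this formula in $\Phi_a(\Omega)$ and change variables. We get
$$\mathcal R_{\Phi_a(\Omega)}(\Phi_a(x))=\min_{u\in\mathcal U}\int_\Omega S^2A_a\nabla u\cdot\nabla u,$$
where
$$A_a(q)=\Big(\frac{|q-x|}{|\Phi_a(q)-\Phi_a(x)|}\Big)^{2N-4}\det D\Phi_a\,(D\Phi_a)^{-1}(D\Phi_a)^{-T}.$$
The map $a\mapsto A_a\in L^\infty(\Omega)$ is smooth and $A_0=I$. Its derivatives of order at most $k$ at $a=0$ are bounded in terms of $N,k,L$.

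The minimizer $u_a$ is smooth in $a$ by the implicit function theorem. It satisfies $\int S^2A_a\nabla u_a\cdot\nabla v=0$ for all $v\in\mathcal U-u_0$. Differentiate this identity at $a=0$ and take $v=\partial_a^\alpha u_a|_{a=0}$. By induction on $|\alpha|$ we find $\|\partial_a^\alpha u_a|_{a=0}\|\le C\|u_0\|$. The lemma follows from the Leibniz rule. ∎

**Proposition 2.3.** *Let $X$ be a smooth vector field on $\mathbb R^N$ with Lipschitz constant $L$. There are positive constants $C_*,M,\mu$, depending only on $N$ and $L$, with the following properties. For every $\Omega$ and $x\in\Omega$,*
$$X(x)\cdot\nabla\mathcal R_\Omega(x)\ge\int_{\partial\Omega}X\cdot\nu\,P(x,q)^2d\sigma_q-C_*\mathcal R_\Omega(x).\tag{2.4}$$
*Moreover $X(x)\cdot\nabla\mathcal R_\Omega(x)>0$ whenever $X\cdot\nu\ge0$ on $\partial\Omega$ and, for some $s>0$,*
$$|B(x,s)\setminus\Omega|\ge\tfrac14|B(x,s)|,\qquad X\cdot\nu\ge\mu s\ \text{ on }\partial\Omega\cap B(x,Ms).\tag{2.5}$$

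*Proof.* Inequality (2.4) follows from (2.2) and Lemma 2.2.

Assume (2.5). Then $\mathcal R_\Omega(x)\ge c(N)s^{2-N}$ by Lemma 2.1. Let $\vartheta$ be a standard cut-off, equal to $1$ in $B(x,Ms/2)$ and supported in $B(x,Ms)$. The field $Y(q)=(1-\vartheta(q))(q-x)$ has Lipschitz constant at most $C(N)$. With $G=G_\Omega(x,\cdot)$, the Rellich identity gives
$$\Big|\int_{\partial\Omega}Y\cdot\nu P^2\Big|=\Big|\int_\Omega\big(2\,DY\nabla G\cdot\nabla G-|\nabla G|^2\operatorname{div}Y\big)\Big|\le C\int_{\Omega\setminus B(x,Ms/2)}|\nabla G|^2.$$
Outside $B(x,Ms/2)$ we have $G\le t:=C_N(Ms/2)^{2-N}$, and $\int_{\{G\le t\}}|\nabla G|^2=t$. So for $M=M(N)$ large the right side is at most $\frac{N-2}2\mathcal R_\Omega(x)$. Subtracting from (2.3), we obtain
$$Ms\int_{\partial\Omega\cap B(x,Ms)}P^2\ge\int_{\partial\Omega}\vartheta\,(q-x)\cdot\nu P^2\ge\frac{N-2}2\,\mathcal R_\Omega(x).$$
Therefore the integral in (2.4) is at least $\frac{(N-2)\mu}{2M}\mathcal R_\Omega(x)$. It suffices to take $\mu>2MC_*/(N-2)$. ∎

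To check the first condition in (2.5), we fix $\theta_N>0$ with the following property: a half-space at distance at most $\theta_Ns$ from $x$ covers more than one third of $B(x,s)$.

## 3. Estimates in a thin layer

From now on we write points as $(y,z)\in\mathbb R^{N-1}\times\mathbb R$. The Robin function of $\Sigma$ is an even function $R_0(z)$, and $R_0''>0$ by Lemma 2.1(ii).

### 3.1. The expansion of the Robin function

**Proposition 3.1.** *Let $Q=\{|y|<3\delta,\ |z|<3\delta\}$. Let $\varepsilon_n\to0$, and let $h_n\to h>0$ in $C^\infty(\{|y|\le3\delta\})$. Suppose that $\Omega_n$ are bounded smooth open sets with*
$$\Omega_n\cap Q=\{(y,z)\in Q:\ |z|<\varepsilon_nh_n(y)\}.$$
*Then*
$$V_n(y,\xi):=\varepsilon_n^{N-2}\,\mathcal R_{\Omega_n}\big(y,\varepsilon_nh_n(y)\xi\big)\longrightarrow h(y)^{2-N}R_0(\xi)$$
*in $C^\infty_{loc}(\{|y|<2\delta,\ |\xi|<1\})$.*

*Proof.* Dilate by $1/(\varepsilon_nh_n(y))$ about $(y,0)$. Lemma 2.1(iii) then gives pointwise convergence. So it is enough to bound all the derivatives of $V_n$ on compact sets.

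Let $\vartheta\in C_c^\infty(Q)$ be equal to $1$ for $|y|,|z|\le2\delta$. For small $a\in\mathbb R^{N-1}$ set
$$\Phi_a(y,z)=\Big(y+a\vartheta,\ z\,\frac{h_n(y+a\vartheta)}{h_n(y)}\Big)\ \text{ in }Q,\qquad\Phi_a=\mathrm{id}\ \text{ elsewhere}.$$
This diffeomorphism preserves $Q$ and $z/h_n(y)$, and hence $\Omega_n$.

Let $x$ be the point with coordinates $(y_0,\xi_0)$, taken in a fixed compact set. For small $b\in\mathbb R$ set
$$\Upsilon_b(q)=q+b\,\varepsilon_n\,\vartheta_1\big((q-x)/\varepsilon_n\big)e_N.$$
Here $\vartheta_1$ is a fixed bump function with $\vartheta_1(0)=1$, and its support is so small that $\Upsilon_b$ is supported in $\Omega_n$.

The composition $\Phi_a\circ\Upsilon_b$ preserves $\Omega_n$. It sends $x$ to the point with coordinates $(y_0+a,\ \xi_0+b/h_n(y_0))$. Its derivatives at $(a,b)=0$ are
$$\partial_b^k\partial_a^\alpha(\Phi_a\circ\Upsilon_b)=\big(\varepsilon_n\vartheta_1((q-x)/\varepsilon_n)\big)^k\,\partial_z^k\partial_a^\alpha\Phi_a\big|_{a=0},$$
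and their Lipschitz constants are bounded independently of $n$. By Lemmas 2.2 and 2.1(i), every derivative of $V_n$ at $(y_0,\xi_0)$ is bounded by $C\varepsilon_n^{N-2}\mathcal R_{\Omega_n}(x)\le C'$. ∎

### 3.2. Perturbations of the limit function

Fix $\delta,\Lambda>0$ and $\kappa\in(0,\frac14]$. Let $g$ be smooth on $\{|y|\le\delta\}$, with $g(0)=0$, $\nabla g(0)=0$ and $|\nabla g(y)|\ge c|y|^m$. We set
$$K=\{|y|\le\delta,\ |\zeta|\le1-\kappa\},\qquad\psi(\zeta)=\frac1{(N-2)\Lambda}\log\frac{R_0(\zeta)}{R_0(0)},$$
and we consider on $K$ the vector field
$$X=\big(\nabla g(y),\ (2+\Lambda|\nabla g(y)|^2)\,\zeta\big).\tag{3.1}$$
The function $\psi'(\zeta)/\zeta$ is smooth and positive. We denote by $\Pi$ the Taylor polynomial of degree $m+1$ at $y=0$.

**Lemma 3.2.** *There is $\beta>0$ such that the following holds for every smooth $F$ with $\|F-g-\psi\|_{C^{m+4}(K)}<\beta$.*

*(i) The equation $\partial_\zeta F=0$ defines a smooth graph $\zeta=\zeta_F(y)$. The reduced function $F^\flat(y)=F(y,\zeta_F(y))$ depends continuously on $F$, from $C^{m+4}$ to $C^{m+2}$.*

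*(ii) If $\Pi(F^\flat-g)=0$, there is a diffeomorphism $\Theta$ of $K$, equal to the identity near $\partial K$, such that*
$$X\cdot\nabla(F\circ\Theta)\ge c\,(|\nabla g|^2+\zeta^2)\ \text{ in }K,\qquad F\circ\Theta=F^\flat(y)+\zeta^2a(y,\zeta)\ \text{ near }0,$$
*with $c>0$ and $a$ smooth and positive.*

*Proof.* Part (i) is the implicit function theorem. It also shows that $\zeta_F$ and $F^\flat-g$ are small in $C^{m+3}$ when $\beta$ is small.

Let $\vartheta$ be a cut-off supported in the interior of $K$ and equal to $1$ on $\frac12K$. Set $\Theta(y,\zeta)=(y,\zeta+\vartheta\,\zeta_F(y))$. Then $F\circ\Theta$ is close to $g+\psi$ in $C^3$. Since $X\cdot\nabla(g+\psi)\ge|\nabla g|^2+c\zeta^2$, the required inequality holds in $K\setminus\frac12K$.

In $\frac12K$ we have $\partial_\zeta(F\circ\Theta)(y,0)=0$. Hence $F\circ\Theta=F^\flat+\zeta^2a$, with $a$ close to $\psi(\zeta)/\zeta^2$ in $C^1$. In particular $\nabla_ya$ is small and $2a+\zeta\partial_\zeta a\ge c>0$. By Taylor's formula,
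$$|\nabla F^\flat-\nabla g|\le C\|F^\flat-g\|_{C^{m+1}}|y|^m\le\tfrac12|\nabla g|.$$
Therefore
$$X\cdot\nabla(F\circ\Theta)\ge\tfrac12|\nabla g|^2+\big(2c-|\nabla g||\nabla_ya|\big)\zeta^2\ge\tfrac12|\nabla g|^2+c\,\zeta^2.\qquad∎$$

## 4. Construction of the domains

Let $f\in\mathcal F(D)$. By $(F_1)$ and the Morse lemma with parameters, near each critical point $p$ there are coordinates centered at $p$ in which
$$f=f(p)+g_p(y)+z^2.\tag{4.1}$$
Changing the sign of $z$ if necessary, we can take them positively oriented. After composing $f$ with a compactly supported diffeomorphism of $D$, we may then assume that $(y,z)=x-p$ (see [11, Chapter 8]).

We fix $m$ such that $|\nabla g_p(y)|\ge c|y|^m$ near $0$ for every $p$. If the multiplicities are finite, we also require that the ideal generated by the partial derivatives of $g_p$ contains all the monomials of degree $m$.

Extend $f$ to a smooth function on $\mathbb R^N$ with compact support. Let $X=\nabla f$, and let $\phi_t$ be its flow. The constants $C_*,M,\mu$ of Proposition 2.3 are now fixed. Let $v_1<\dots<v_J$ be the critical values of $f$ in $D$, and let $\mathcal P_j$ be the set of critical points in $D$ with value $v_j$. A half-orbit which stays in $\overline D$ converges to a critical point.

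We say that a smooth open set $\Omega\Subset D$ has *order* $j$ if:

- $X\cdot\nu>0$ on $\partial\Omega$;
- the critical points of $f$ in $\Omega$ are those of $\mathcal P_1\cup\dots\cup\mathcal P_j$.

The sublevel sets of $f$ in $D$ slightly above $v_j$ have order $j$, and the empty set has order $0$. If $\Omega$ has order $j$, so has $\phi_{-t}(\Omega)$ for $t>0$. As $t\to\infty$, the closures of these sets decrease to a compact set $\mathcal S_j\subset\Omega$. It consists of the points whose forward orbit converges to a point of $\mathcal P_1\cup\dots\cup\mathcal P_j$, so it does not depend on $\Omega$.

At level $j$ we shall choose numbers $\delta_j,\kappa_j,\Lambda_j,\varepsilon_j$. Near $p\in\mathcal P_j$ we use the coordinates
$$(y,\zeta),\qquad\zeta=z\,e^{\Lambda_jg_p(y)}/\varepsilon_j,$$
in which $X$ takes the form (3.1). Let $K_p$, $\psi_p$ and $\beta_p$ be given by Section 3.2 for the data $g_p,\delta_j,\kappa_j,\Lambda_j$. We regard $K_p$ also as a neighborhood of $p$ in $\mathbb R^N$. For $\Omega\supset K_p$ we set
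$$F_p[\Omega](y,\zeta)=\frac1{(N-2)\Lambda_j}\log\frac{\varepsilon_j^{N-2}\mathcal R_\Omega}{R_0(0)}.\tag{4.2}$$
Finally, $\mathcal B_p$ will be a closed ball, of radius $r_p$ and center $0$, in the space of polynomials in $y$ of degree at most $m+1$.

**Proposition 4.1.** *These data can be chosen, with $\varepsilon_1>\dots>\varepsilon_J$, so that the following holds for $j=0,\dots,J$. There is a family of sets of order $j$,*
$$\Omega_j^\tau=\{\rho_j^\tau<0\},\qquad\tau=(\tau_p)\in\prod_{p\in\mathcal P_1\cup\dots\cup\mathcal P_j}\mathcal B_p,$$
*where $\rho_j^\tau(x)$ is smooth in $(\tau,x)$ for $x\in\overline D$, is positive on $\partial D$, and has $0$ as a regular value in $x$. These sets contain the corresponding pairwise disjoint sets $K_p$, and for every $\tau$:*

*$(P_1)$ $X\cdot\nabla\mathcal R_{\Omega_j^\tau}>0$ in $\Omega_j^\tau\setminus\bigcup_p\operatorname{int}K_p$;*

*$(P_2)$ for each such $p$, the function $F=F_p[\Omega_j^\tau]$ satisfies*
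$$\|F-g_p-\psi_p\|_{C^{m+4}(K_p)}<\beta_p,\qquad|\Pi(F^\flat-g_p)-\tau_p|<r_p.$$

*Proof.* For $j=0$ take $\rho_0\equiv1$. Assume the statement for $j-1$, and write $\Omega^\tau=\{\rho^\tau<0\}$ for that family. It does not depend on the parameters introduced below. We drop the index $j$ from $\delta,\kappa,\Lambda,\varepsilon$.

**Step 1. An invariant hypersurface.** The parameter set is compact. So there is a set $O$ of order $j-1$ with $\overline O\subset\Omega^\tau$ for all $\tau$.

The set $\mathcal S_j\setminus O$ is compact and forward invariant. A complete orbit contained in it has both its limits in $\mathcal P_j$, so it is constant. Hence the compact sets $\phi_t(\mathcal S_j\setminus O)$ decrease to $\mathcal P_j$.

Let $U$ be a union of disjoint neighborhoods of the points of $\mathcal P_j$ in which (4.1) holds. Then $X\cdot\nabla z=2z$ in $U$. Choose $t_0$ with $\phi_{t_0}(\mathcal S_j\setminus O)\subset U$, and define $Z=e^{-2t_0}\,z\circ\phi_{t_0}$ in $\phi_{-t_0}(U)$. We have
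$$X\cdot\nabla Z=2Z,\qquad\nabla Z\ne0,\tag{4.3}$$
and $Z=z$ near each point of $\mathcal P_j$.

Flowing a sublevel set backwards, we find a set $\Omega^+=\{\rho^+<0\}$ of order $j$ with $\overline{\Omega^+}\setminus O\subset\phi_{-t_0}(U)$. Here $\rho^+$ is smooth on $\overline D$, is positive on $\partial D$, and has $0$ as a regular value. We extend $Z$ smoothly to $\overline D$, keeping it unchanged near $\overline{\Omega^+}\setminus O$.

Choose $\delta$ so small that, for $p\in\mathcal P_j$, the boxes $Q_p=\{|y|<3\delta,|z|<3\delta\}$ have the following properties. Their closures are disjoint, lie in $\Omega^+\setminus\overline{\Omega^\tau}$ for all $\tau$, and contain no other critical point. On these closures (4.1) holds and $Z=z$. We set
$$E=(\overline{\Omega^+}\setminus O)\cap\{Z=0\},\qquad E_0=\bigcup_{p\in\mathcal P_j}\{x\in Q_p:\ |y|<\delta,\ z=0\}.$$

**Step 2. The constants.** By (4.3), $X$ is tangent to $\{Z=0\}$ along $E$, while it is transversal to $\partial\Omega^\tau$. So these two hypersurfaces are transversal, uniformly in $\tau$. Hence there is $C_1$ such that, for all $\ell>0$, all $\tau$, and all balls $B$ of small radius $s$ centered close enough to $E$,
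$$|B\cap\{|Z|\le2\ell\}|\le C_1\ell s^{N-1},\qquad\sigma\big(B\cap\partial\Omega^\tau\cap\{|Z|\le2\ell\}\big)\le C_1\ell s^{N-2}.\tag{4.4}$$
Set
$$c_0=\frac1{1+\max|\nabla Z|},\qquad A_1=\frac{2^{N-1}C_1}{\omega_{N-1}},\qquad A_2=\max\Big\{\frac{A_1}{\theta_N},\frac{12\,C_1}{\omega_N}\Big\}.$$
Let $c_1>0$ be the minimum of $|\nabla f|^2$ on the compact set $(E\setminus E_0)\cup\bigcup_\tau\partial\Omega^\tau$; if this set is empty, take $c_1=1$. None of these constants depends on $\kappa$ or $\Lambda$. We can therefore fix $\kappa\in(0,\frac14]$ and $\Lambda$ with
$$\frac{2\mu\kappa}{\theta_N}<\frac{c_0}2,\qquad\frac{c_0c_1\Lambda}2>\mu A_2.\tag{4.5}$$
This determines $\beta_p$ for $p\in\mathcal P_j$.

Using fixed cut-offs, extend the new parameters to a function $\tilde\tau$ on $\overline D$ which equals $\tau_p(y)$ in each $Q_p$. Define
$$\Gamma_p^\tau(y,\zeta)=g_p(y)+\tau_p(y)+\psi_p\big(\zeta e^{\Lambda\tau_p(y)}\big).$$
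We choose the radii $r_p$ so small that, for $\tau_p\in\mathcal B_p$,
$$\Lambda|X\cdot\nabla\tilde\tau|\le\tfrac12,\qquad|e^{-\Lambda\tilde\tau}-1|\le\tfrac\kappa2,\qquad\|\Gamma_p^\tau-g_p-\psi_p\|_{C^{m+4}(K_p)}<\beta_p.\tag{4.6}$$
Only $\varepsilon$ remains to be chosen.

**Step 3. The new sets.** Define
$$h=\exp\big(-\Lambda(f-v_j-Z^2+\tilde\tau)\big),\qquad\rho^\varepsilon=Z^2-\varepsilon^2h^2.$$
In $Q_p$ we have $h=e^{-\Lambda(g_p(y)+\tau_p(y))}$. The new set is $\Omega^\tau\cup(\Omega^+\cap\{|Z|<\varepsilon h\})$ with its corners rounded, as follows.

Let $\eta=\varepsilon^3$, and let $|t|_\eta$ be a smooth even convex function equal to $|t|$ for $|t|\ge\eta$. Put
$$\min{}_\eta(a,b)=\tfrac12(a+b-|a-b|_\eta),\qquad\max{}_\eta(a,b)=\tfrac12(a+b+|a-b|_\eta).$$
These functions differ from $\min$ and $\max$ by at most $\eta$, and agree with them when $|a-b|\ge\eta$. Their partial derivatives are non-negative and have sum $1$. We set
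$$\rho_j^\tau=\min{}_\eta\big(\rho^\tau,\ \max{}_\eta(\rho^+,\rho^\varepsilon)\big),\qquad\Omega_\varepsilon^\tau=\{\rho_j^\tau<0\}.$$
For small $\varepsilon$ the following facts are immediate:

- $\Omega^\tau\subset\Omega_\varepsilon^\tau$;
- the two sets coincide outside $T_\varepsilon=\{\rho^+\le2\eta,\ \rho^\varepsilon\le2\eta\}$;
- $\Omega_\varepsilon^\tau\cap Q_p=\{|z|<\varepsilon h\}\cap Q_p$, and this set contains $K_p$.

The sets $T_\varepsilon\setminus O$ shrink to $E$, so $|\Omega_\varepsilon^\tau\setminus\Omega^\tau|\to0$ uniformly in $\tau$.

We claim that, for small $\varepsilon$, zero is a regular value of $\rho_j^\tau$ and
$$X\cdot\nu\ge c_0\,\varepsilon h\,(1+\Lambda|\nabla f|^2)\quad\text{on }\partial\Omega_\varepsilon^\tau.\tag{4.7}$$
At a zero of $\rho_j^\tau$, its gradient is a convex combination of the gradients of $\rho^\tau$, $\rho^+$ and $\rho^\varepsilon$. A function enters with positive weight only if its absolute value is at most $2\eta$.

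If this happens for $\rho^\tau$ or $\rho^+$, the scalar product of $X$ with its normalized gradient is bounded below independently of $\varepsilon$.

If $\rho^\varepsilon$ enters, then $\rho^\tau\ge0$ and $\rho^+\le2\eta$, so (4.3) applies. Also $Z^2=\varepsilon^2h^2(1+o(1))$. Using (4.6) we get
$$\begin{aligned}X\cdot\nabla\rho^\varepsilon&=4Z^2+2\Lambda\varepsilon^2h^2\big(|\nabla f|^2-4Z^2+X\cdot\nabla\tilde\tau\big)\ge2\varepsilon^2h^2(1+\Lambda|\nabla f|^2),\\|\nabla\rho^\varepsilon|&\le2\varepsilon h/c_0.\end{aligned}$$

Thus each normalized gradient which enters satisfies (4.7), and in particular $X\cdot\nabla\rho_j^\tau>0$. The unit vector $\nu$ is a combination of these unit vectors with non-negative coefficients, whose sum is at least $1$. This proves the claim. It follows that $\Omega_\varepsilon^\tau$ has order $j$.

**Step 4. Proof of $(P_2)$.** Let $\varepsilon_n\to0$ and $\tau_n\to\tau_*$, and write $\Omega_n=\Omega_{\varepsilon_n}^{\tau_n}$. In this step and the next, $n$ is the index of the sequence. By Lemma 2.1(iii),
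$$\mathcal R_{\Omega_n}\to\mathcal R_{\Omega^{\tau_*}}\quad\text{in }C^\infty_{loc}(\Omega^{\tau_*}).\tag{4.8}$$
So the strict inequalities $(P_2)$ persist at the critical points of the previous levels.

For $p\in\mathcal P_j$, Proposition 3.1 with $\xi=\zeta e^{\Lambda\tau_p(y)}$ gives $F_p[\Omega_n]\to\Gamma_p^{\tau_*}$ in $C^\infty(K_p)$. The reduced function of $\Gamma_p^\tau$ is $g_p+\tau_p$. By (4.6) and Lemma 3.2(i), $(P_2)$ holds at $p$ for large $n$. By compactness, $(P_2)$ holds for all $\tau$ when $\varepsilon$ is small.

**Step 5. Proof of $(P_1)$.** Suppose that $(P_1)$ fails for arbitrarily small $\varepsilon$. Then, along a sequence as in Step 4, there are points $x_n\in\Omega_n\setminus\bigcup\operatorname{int}K_p$ with
$$x_n\to x_*,\qquad X(x_n)\cdot\nabla\mathcal R_{\Omega_n}(x_n)\le0.$$
By (4.8) and the induction hypothesis, $x_*\notin\Omega^{\tau_*}$. Hence $x_*\in\partial\Omega^{\tau_*}\cup E$. Let $h_*$ be the value of $h$ at $x_*$ for the parameter $\tau_*$, and put
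$$\ell_n=\varepsilon_nh_*,\qquad d_n=\operatorname{dist}(x_n,\mathbb R^N\setminus\Omega^{\tau_n}).$$
Both tend to $0$.

If $x_*\notin E$, the sets $T_{\varepsilon_n}$ miss a neighborhood of $x_*$. If $x_*\in E$, then $T_{\varepsilon_n}\subset\{|Z|\le2\ell_n\}$ near $x_*$. In both cases, the bounds (4.4) with $\ell=\ell_n$ hold for $T_{\varepsilon_n}$ in small balls near $x_*$. By (4.7), in a neighborhood of $x_*$ we have
$$X\cdot\nu\ge\tfrac12c_0\,\ell_n\big(1+\Lambda|\nabla f(x_*)|^2\big)\quad\text{on }\partial\Omega_n.\tag{4.9}$$
After passing to a subsequence, one of the following three cases occurs.

*Case 1: $d_n\ge A_1\ell_n$.* Here $x_n\in\Omega^{\tau_n}$. For large $n$, the set $\partial\Omega^{\tau_n}\cap B(x_n,2d_n)$ has area at least $\omega_{N-1}d_n^{N-1}$. By (4.4) and the choice of $A_1$, its part $W_n$ outside $T_{\varepsilon_n}$ has area at least $\frac12\omega_{N-1}d_n^{N-1}$.

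We have $W_n\subset\partial\Omega_n$, and $X\cdot\nu\ge c>0$ on $W_n$. At each $q\in W_n$ there is an interior tangent ball of $\Omega^{\tau_n}$, of fixed radius, which contains $x_n$ at depth at least $d_n/2$. This ball lies in $\Omega_n$. Comparison with its Poisson kernel gives $P(x_n,q)\ge c\,d_n^{1-N}$. So (2.4) and Lemma 2.1(i) yield
$$X(x_n)\cdot\nabla\mathcal R_{\Omega_n}(x_n)\ge c\,d_n^{1-N}-C_*C_Nd_n^{2-N}>0$$
for large $n$, a contradiction.

*Case 2: $d_n<A_1\ell_n$ and $x_*\notin E_0$.* Take $s=A_2\ell_n$, so that $d_n\le\theta_Ns$. The sets $\Omega^{\tau_n}$ are uniformly smooth and $s\to0$. Hence the complement of $\Omega^{\tau_n}$ covers at least one third of $B(x_n,s)$ for large $n$. By (4.4), $T_{\varepsilon_n}$ covers at most one twelfth of this ball. So the first condition in (2.5) holds for $\Omega_n$.

Since $|\nabla f(x_*)|^2\ge c_1$, the second condition follows from (4.9) and (4.5). Proposition 2.3 gives a contradiction.

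*Case 3: $x_*\in E_0$.* For large $n$, the point $x_n$ lies in a box $Q_p$ and has $|y|<\delta$. As $x_n\notin\operatorname{int}K_p$, it has $|\zeta|\ge1-\kappa$. In $Q_p$ the set $\Omega_n$ is $\{|\zeta|<e^{-\Lambda\tau_p(y)}\}$. By (4.6), the vertical distance from $x_n$ to $\partial\Omega_n$ is at most $2\kappa\ell_n$.

Take $s=2\kappa\ell_n/\theta_N$. The boundary becomes flat at this scale, so the first condition in (2.5) holds for large $n$. The second follows from (4.9) and (4.5). Proposition 2.3 gives a contradiction again.

Hence $(P_1)$ holds for small $\varepsilon$. We fix such an $\varepsilon=\varepsilon_j$, smaller than the previous ones, and set $\Omega_j^\tau=\Omega_{\varepsilon_j}^\tau$. ∎

## 5. Proof of Theorem 1.1

*Proof of (i).* **Step 1. Choice of the domain.** Apply Proposition 4.1 with $j=J$, and consider the map
$$\tau\longmapsto\Big(\tau_p-\Pi\big(F_p[\Omega_J^\tau]^\flat-g_p\big)\Big)_p.$$
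It is continuous by Lemmas 2.1(iii) and 3.2(i). By $(P_2)$ it sends $\prod\mathcal B_p$ into itself. Brouwer's theorem gives a fixed point $\tau$. We set $\Omega=\Omega_J^\tau$ and $\tilde g_p=F_p[\Omega]^\flat$. Then
$$\Pi(\tilde g_p-g_p)=0\quad\text{for every critical point }p.\tag{5.1}$$

The field $X$ has no zeros in $\overline D\setminus\Omega$, and it points outwards on $\partial\Omega$ and on $\partial D$. So this region is a union of orbit segments going from $\partial\Omega$ to $\partial D$. Sliding along the orbits, we obtain a compactly supported isotopy of $\mathbb R^N$ whose final map $\Psi$ sends $D$ onto $\Omega$. The map $\Psi$ is the identity near the critical points of $f$ in $D$, and it sends $X$ to a positive multiple of $X$. In particular $\Omega$ is a domain isotopic to $D$.

**Step 2. The critical points.** By (5.1), Lemma 3.2(ii) applies in each $K_p$. The resulting maps, extended by the identity, define a diffeomorphism $\Theta$ of $\Omega$. Together with $(P_1)$, the lemma shows that $X\cdot\nabla(\mathcal R_\Omega\circ\Theta)>0$ except at the critical points of $f$.

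Since $\varepsilon_1>\dots>\varepsilon_J$, there is an increasing diffeomorphism $\varphi:(-\infty,0)\to(0,\infty)$ with
$$\varphi(t)=R_0(0)\,\varepsilon_j^{2-N}e^{(N-2)\Lambda_j(t-v_j)}\quad\text{for }t\text{ near }v_j,\qquad j=1,\dots,J.$$
Let $f_1=\varphi^{-1}\circ\mathcal R_\Omega\circ\Theta\circ\Psi$. Then $f_1<0$ in $D$ and $f_1\to0$ at $\partial D$. Also $X\cdot\nabla f_1>0$ away from the critical points of $f$. By (4.2) and Lemma 3.2(ii), near each critical point $p$,
$$f_1=f(p)+\tilde g_p(y)+z^2\tilde a(y,z),\qquad X\cdot\nabla f_1\ge c\,(|\nabla g_p|^2+z^2),\tag{5.2}$$
with $\tilde a$ smooth and positive. So $f_1$ and $f$ have the same critical points.

**Step 3. The change of variables.** Let $f_s=(1-s)f+sf_1$ for $0\le s\le1$. Away from the critical points, the field
$$V_s=-\frac{f_1-f}{X\cdot\nabla f_s}\,X$$
is smooth and solves
$$\partial_sf_s+V_s\cdot\nabla f_s=0.\tag{5.3}$$
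Near a critical point $p$, (5.1), (5.2) and the inequality $|\nabla g_p|\ge c|y|^m$ give
$$|V_s|\le C\,\frac{|y|^{m+2}+z^2}{|\nabla g_p(y)|+|z|}\le C|x-p|.$$
We set $V_s(p)=0$. By Gronwall's inequality, trajectories can neither reach nor leave $p$, and the flow is continuous there.

By (5.3), $f_s$ is constant along the trajectories. The sets $\{(s,x):f_s(x)\le t\}$ are compact for $t<0$. So the flow exists for all $s\in[0,1]$, in both directions. Its time-one map $\Xi$ is a homeomorphism of $D$ which fixes the critical points and is a diffeomorphism elsewhere. It satisfies $f_1\circ\Xi=f$. Therefore (1.1) holds with $\Phi=\Theta\circ\Psi\circ\Xi$.

**Step 4. Finite multiplicity.** In this case we solve (5.3) smoothly near each $p$. By (5.1) and the choice of $m$,
$$\tilde g_p-g_p=w\cdot\nabla g_p,\qquad\nabla\tilde g_p-\nabla g_p=B\,\nabla g_p,$$
for a smooth vector $w(y)$ and a smooth matrix $B(y)$ which vanish at $0$. Let $V_s'=-(I+sB)^{-T}w$. Then
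$$\partial_sf_s+V_s'\cdot\nabla_yf_s=z^2b(s,y,z)$$
with $b$ smooth. By (4.1) and (5.2), $\partial_zf_s=z\,k(s,y,z)$ with $k$ smooth and positive near $p$. So the smooth field $(V_s',-zb/k)$ solves (5.3) near $p$, and it vanishes at $p$.

Equation (5.3) is affine in $V_s$. We can therefore glue these local solutions to the field of Step 3 by a partition of unity. The new field is smooth, and its flow gives a diffeomorphism $\Xi$. ∎

*Proof of (ii).* Let $X$ be a smooth compactly supported field equal to $\nu$ on $\partial\Omega$. Proposition 2.3 with $s=d(x)/\theta_N$ gives $X\cdot\nabla\mathcal R_\Omega>0$ near $\partial\Omega$. So for large $t$ the set $\{\mathcal R_\Omega\le t\}$ is isotopic to $\overline\Omega$, and hence to $\overline D$. We take $t$ so large that all the critical values are below $t-2$.

Transport $\mathcal R_\Omega-t$ from this sublevel set to $\overline D$, and call the result $f$. It satisfies $(F_1)$ by Lemma 2.1(ii), and $(F_2)$ by the Łojasiewicz inequality. Choose $\varphi$ with $\varphi(u)=u+t$ for $\min f\le u\le-1$. For $-1\le u<0$, the flow of $\nabla\mathcal R_\Omega/|\nabla\mathcal R_\Omega|^2$ carries the level $t+u$ onto the level $\varphi(u)$. This gives (1.1). ∎

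## 6. The number of critical points. Proof of Corollaries 1.2 and 1.3

We use the standard correspondence between handle decompositions and Morse functions, and the creation and cancellation of pairs of handles [17].

*Proof of Corollary 1.2.* The Morse functions in $\mathcal F(D)$ are exactly the negative Morse functions which vanish regularly on $\partial D$ and have no critical point of index $N$. So Theorem 1.1 shows that (a) and (b) are equivalent.

Given a decomposition as in (b), let $a_k$ be the rank of the boundary map from $(k+1)$-handles to $k$-handles. Then $n_k=b_k+a_k+a_{k-1}$, $a_k\ge t_k$, and $a_{N-1}=a_N=0$.

Conversely, let $N\ge6$, and let $D$ and $\partial D$ be simply connected. Smale's theorem [21] gives a decomposition of $\overline D$ with exactly $b_k+t_k+t_{k-1}$ handles of index $k$. None has index $N$. For each $k\le N-2$, we add $a_k-t_k$ cancelling pairs of indices $k$ and $k+1$. ∎

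*Proof of Corollary 1.3.* Consider a decomposition of $\overline D$ with $n_0,n_1,n_2$ handles of indices $0,1,2$ and no $3$-handles. We can cancel $n_0-1$ handles of index $0$ against $1$-handles. Hence
$$n_1-n_0+1\ge\gamma,\qquad n_2=\chi-n_0+n_1\ge\gamma+\chi-1.\tag{6.1}$$
Conversely, the triple $(1,\gamma,\gamma+\chi-1)$ occurs by the definition of $\gamma$. Every other triple in (i) is obtained from it by adding cancelling pairs. So (i) follows from Corollary 1.2.

*The lower bound in (ii).* We may assume that $\mathcal R_\Omega$ has finitely many critical points. By Lemma 2.1(ii), near each of them there are analytic coordinates with $\mathcal R_\Omega=\mathrm{const}+g(y)+z^2$. Here $y\in\mathbb R^2$, and $g$ is analytic with an isolated critical point at $0$ and $g(0)=0$. Near $0$, the zero set of $g$ consists of $0$ and of $2\ell$ arcs across which $g$ changes sign, for some $\ell\ge0$.

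- If $\ell=0$, then $g$ has a strict minimum or a strict maximum. Crossing the critical level adds to the sublevel set one $0$-handle or one $2$-handle, respectively.
- If $\ell\ge1$, crossing the level adds a thickened $2\ell$-gon along $\ell$ alternate sides. This amounts to $\ell-1$ handles of index $1$.

We obtain a decomposition of $\overline\Omega$ which satisfies (6.1). So $\mathcal R_\Omega$ has at least one minimum, and at least $\gamma+\chi-1$ critical points which give $2$-handles. If $\gamma\ge1$, then $n_1\ge1$, and there is at least one more critical point.

*The upper bound in (ii).* If $\gamma=0$, it follows from (i). Let $\gamma\ge1$. The set
$$\big\{(u,z)\in\widehat{\mathbb C}\times\mathbb R:\ |1-u^{\gamma+1}|^{-2}+z^2\le2\big\}$$
is a thickened sphere with $\gamma+1$ discs removed. So it is a handlebody of genus $\gamma$. The function which defines it is analytic there. Its only critical points are $(0,0)$ and $(\infty,0)$, and both satisfy $(F_1)$ and $(F_2)$.

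The manifold $\overline D$ is obtained from this handlebody by attaching $\gamma+\chi-1$ handles of index $2$. We extend the function over them, with one non-degenerate critical point in each, and subtract its boundary value. This gives $f\in\mathcal F(D)$ with exactly $\gamma+\chi+1$ critical points. Theorem 1.1(i) completes the proof. ∎
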